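# A short proof of the Cohen–Gijsbers–Wales theorem on BMW algebras of type ADE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Gijsbers and Wales determined the quotient $B/I_2$ of a BMW algebra of type ADE. The hardest step of their proof is to show that an overdetermined system of recursions, for the coefficients of a generalized Lawrence–Krammer representation, has a solution. We give a closed formula for these coefficients inside the Hecke algebra. Together with two specialization arguments, it gives a short proof of the whole theorem. The proof is uniform in the type and uses only textbook facts.

## 1. Introduction

Let $M$ be a Dynkin diagram of type $A_n$ ($n\ge1$), $D_n$ ($n\ge4$) or $E_n$ ($n=6,7,8$). Write $i\sim j$ for adjacent nodes and $i\perp j$ for distinct non-adjacent nodes. Put
$$K=\mathbb Q(l,x),\qquad m=\frac{l-l^{-1}}{1-x},\qquad t=l^{-1}.$$
Then $K=\mathbb Q(m,t)$, so $m$ and $t$ are algebraically independent.

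The BMW algebra $B$ of type $M$ is the unital $K$-algebra with generators $g_i,e_i$ and relations
$$
\begin{array}{lll}
\text{(B1)} & g_ig_j=g_jg_i & (i\perp j),\\
\text{(B2)} & g_ig_jg_i=g_jg_ig_j & (i\sim j),\\
\text{(D1)} & me_i=l(g_i^2+mg_i-1), &\\
\text{(R1)} & g_ie_i=l^{-1}e_i, &\\
\text{(R2)} & e_ig_je_i=le_i & (i\sim j).
\end{array}
$$
Let $I_1$ be the ideal generated by the $e_i$, and $I_2$ the ideal generated by the $e_ie_j$ with $i\perp j$. The quotient $H=B/I_1$ is the Hecke algebra of type $M$. We write $T_i$ for the image of $g_i$ in $H$, so that $T_i^{-1}=T_i+m$.

Let $W$ be the Weyl group and $\Phi$ the root system, with simple roots $\alpha_i$, simple reflections $s_i$ and highest root $\alpha_0$. Put
$$N=|\Phi^+|,\qquad C=\{i:(\alpha_i,\alpha_0)=0\}.$$
Let $W_C$ be the corresponding parabolic subgroup, and $Z$ the Hecke algebra of type $C$ over $K$ (called $Z_0$ in [CGW1]).

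**Theorem.** *There is an isomorphism of $K$-algebras*
$$B/I_2\;\cong\;H\times \mathrm{Mat}_N(Z)$$
*that carries $I_1/I_2$ onto the second factor. In particular:*

1. *$B/I_2$ is semisimple over $\mathbb Q(l,x)$.*
2. *Each irreducible representation $\theta$ of $Z$ gives an irreducible representation $\Gamma_\theta$ of $B$ of dimension $|\Phi^+|\dim\theta$. Inequivalent $\theta$ give inequivalent $\Gamma_\theta$. Up to equivalence, these are exactly the irreducible representations of $B$ occurring in $I_1/I_2$.*
3. *$\dim_K I_1/I_2=|\Phi^+|^2\,|W_C|$.*

This is the main theorem of Cohen, Gijsbers and Wales [CGW1, Theorem 1.2]. Our contribution is the proof.

### Previous work

The proof in [CGW1] obtains the upper bound on the dimension from a case analysis of normal forms (§§3 and 5). For the lower bound (§6), it generalizes the Lawrence–Krammer representation of [Kr, CW1, Di], using unknown coefficients $T_{i,\beta}\in Z$. These must satisfy an overdetermined system of recursions, whose consistency is proved by several inductions with many cases. A closed form is given there for $(\alpha_i,\beta)=1$. For scalar coefficients, Castella [Ca] expresses the system as three conditions on a family of linear forms. The existence of such a family remains a separate step.

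The whole algebra $B$ is treated in [BW] for type $A$, in [CGW2] for type $D$, and in [CW2] for type $E$. The last two papers use type-specific rewriting systems and the structure theory of Brauer algebras [CFW], with computer checks in type $E$.

Marin [Ma] proved the analogue of the theorem for the Brauer algebra, the degeneration at $l=1$, and did so for all complex reflection groups. That degeneration bounds $\dim B/I_2$ only from above, unless one already knows that there is no $(l-1)$-torsion. Chen [Ch], extending work of Marin, deforms Brauer representations into BMW representations by the monodromy of a flat connection. This offers an analytic route to the lower bound over $\mathbb C$.

### What is new

The main new ingredient is the formula
$$T_{i,\beta}=E\big(v_{\alpha_i}^{-1}v_\beta\big).\tag{1}$$
Here $v_\beta\in H$ is the standard basis element of the shortest $w\in W$ with $w\alpha_0=\beta$, and $E:H\to Z$ is the standard projection. To our knowledge, (1) has not appeared before. It leaves no system to solve and no consistency to prove, and the braid relations follow from a short computation (§3). The shape of the operators is that of [CGW1], and we compute with linear forms as in [Ca].

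The other two steps use known ideas more economically.

* Setting $t=0$, a device used in [CGW1] to prove irreducibility, shows directly that $I_1$ maps onto $\mathrm{Mat}_N(Z)$ (§4). No separate proofs of irreducibility and inequivalence are needed, and no splitting field.
* Setting $l=1$, which [CGW1] does for a subalgebra after its case analysis, can be done for all of $B/I_2$ at the outset (§5). This replaces the case analysis by an easy count of Brauer monomials, as in [Ma]. The finiteness lemma required is a variant of the argument in [CGW1, §2].

No result on BMW algebras, Brauer algebras or Lawrence–Krammer representations is assumed below.

## 2. Standard facts

Roots are normalized by $(\beta,\beta)=2$. We write $\operatorname{ht}$ for height and $\ell$ for length.

**(F1)** [Bo, Ch. V §3 and Ch. VI §1]. The group $W$ is transitive on $\Phi$. The only dominant root is $\alpha_0$, and its stabilizer is $W_C$. Hence $|W|=2N|W_C|$. Every positive root lies on a chain from a simple root to $\alpha_0$ whose steps have the form $\beta\mapsto\beta+\alpha_j$ with $(\alpha_j,\beta)=-1$.

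**(F2)** If $\beta,\gamma\in\Phi$ and $(\beta,\gamma)\in\{0,-1\}$, then some $w\in W$ maps both to simple roots. Indeed, they form a base of $\Phi\cap(\mathbb R\beta+\mathbb R\gamma)$, and such a base extends to a base of $\Phi$ [Bo, Ch. VI §1.7, Prop. 24].

**(F3)** [GP, Ch. 1 and §2.1]. We have $\ell(ws_i)>\ell(w)$ if and only if $w\alpha_i>0$. Each coset $wW_C$ has a unique shortest element $d$, and $\ell(du)=\ell(d)+\ell(u)$ for $u\in W_C$. For each $i$, either $s_id$ is shortest in its coset, or $s_id=ds_c$ for some $c\in C$ (Deodhar's lemma).

**(F4)** [GP, §§1.2 and 4.4]. If elements $y_i$ of a monoid satisfy the braid relations, their product $y_w$ along a reduced expression of $w$ depends only on $w$ (Matsumoto's theorem). The $T_w$ form a basis of $H$, with structure constants in $\mathbb Z[m]$. The $T_u$ with $u\in W_C$ span a copy of $Z$.

Both $H$ and $Z$ are semisimple. Indeed, the discriminant of the trace form is a polynomial in $m$, and it is nonzero at $m=0$, where the algebra is a group algebra.

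## 3. The representation

### Vectors and linear forms in the Hecke algebra

For $\beta\in\Phi$, let $d_\beta$ be the shortest element of $W$ with $d_\beta\alpha_0=\beta$, and put $v_\beta=T_{d_\beta}$. Each $v_\beta$ is invertible, and $v_{\alpha_0}=1$. By (F1), (F3) and (F4), these elements form a basis of $H$ as a right $Z$-module:
$$H=\bigoplus_{\beta\in\Phi}v_\beta Z .$$
Let $v_\beta^*:H\to Z$ be the coordinate functions, and put $E=v_{\alpha_0}^*$. Thus $E$ fixes $T_w$ for $w\in W_C$ and kills every other $T_w$, so it is a map of $Z$-bimodules. Define right $Z$-linear forms
$$\varphi_\beta:H\to Z,\qquad \varphi_\beta(y)=E(v_\beta^{-1}y).$$
For $h\in H$ and a form $\varphi$, we write $h\varphi$ for the map $y\mapsto h\,\varphi(y)$, and $\varphi h$ for the map $y\mapsto\varphi(hy)$.

**Lemma 1.** *For $\beta\in\Phi$ and a node $i$, the following table holds. In the middle row, $c\in C$ depends on $i$ and $\beta$ and is the same in both entries.*
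$$
\begin{array}{c|c|c}
(\alpha_i,\beta) & T_iv_\beta & \varphi_\beta T_i\\ \hline
>0 & v_{s_i\beta} & \varphi_{s_i\beta}-m\varphi_\beta\\
=0 & v_\beta T_c & T_c\,\varphi_\beta\\
<0 & v_{s_i\beta}-mv_\beta & \varphi_{s_i\beta}
\end{array}
$$

*Proof.* Suppose $(\alpha_i,\beta)>0$. Then $s_id_\beta\notin d_\beta W_C$, so $s_id_\beta=d_{s_i\beta}$ by (F3). Since $(d_\beta^{-1}\alpha_i,\alpha_0)>0$ and $\alpha_0$ is dominant, the root $d_\beta^{-1}\alpha_i$ is positive. Hence $\ell(s_id_\beta)>\ell(d_\beta)$ and $T_iv_\beta=v_{s_i\beta}$.

If $(\alpha_i,\beta)<0$, the same argument applied to $s_i\beta$ gives $T_i^{-1}v_\beta=v_{s_i\beta}$.

If $(\alpha_i,\beta)=0$, then $s_id_\beta\in d_\beta W_C$. By (F3), $s_id_\beta=d_\beta s_c$ for some $c\in C$, and this element has length $\ell(d_\beta)+1$. Hence $T_iv_\beta=v_\beta T_c$.

Since $T_i^{-1}=T_i+m$, this proves the middle column. In the order of the rows, the same three identities can be written as
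$$v_\beta^{-1}T_i^{-1}=v_{s_i\beta}^{-1},\qquad v_\beta^{-1}T_i=T_cv_\beta^{-1},\qquad v_\beta^{-1}T_i=v_{s_i\beta}^{-1}.$$
Composing with $E$ gives the last column. ∎

**Lemma 2.** *Let $\gamma\in\Phi^+$. Then $\varphi_\gamma(v_\gamma)=1$, and $\varphi_\gamma(v_\beta)=0$ for all $\beta\in\Phi\setminus\{\gamma\}$ with $\operatorname{ht}\beta\le\operatorname{ht}\gamma$.*

*Proof.* The first claim is $E(1)=1$. We prove the second by descending induction on $\operatorname{ht}\gamma$. For $\gamma=\alpha_0$ it is the definition of $E$.

Otherwise choose $i$ with $(\alpha_i,\gamma)=-1$, and put $\delta=s_i\gamma=\gamma+\alpha_i$. By Lemma 1,
$$\varphi_\gamma(v_\beta)=\varphi_\delta(T_i^{-1}v_\beta),\qquad T_i^{-1}v_\beta\in v_\beta Z+v_{s_i\beta}Z .$$
Both $\beta$ and $s_i\beta$ differ from $\delta$. Both have height at most $\operatorname{ht}\delta$, because either $\operatorname{ht}s_i\beta\le\operatorname{ht}\beta+1$ or $s_i\beta=\alpha_i$. The induction hypothesis applies. ∎

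### Truncation to the positive roots

Let $V=\bigoplus_{\beta\in\Phi^+}v_\beta Z$, so that $\mathrm{End}_Z(V)\cong\mathrm{Mat}_N(Z)$. Abbreviate $a_i=v_{\alpha_i}$ and $\varphi_i=\varphi_{\alpha_i}$.

Let $\tau_i\in\mathrm{End}_Z(V)$ be left multiplication by $T_i$, followed by the projection that kills $v_\beta Z$ for all negative $\beta$. Explicitly,
$$\tau_ia_i=0,\qquad \tau_iv_\beta=T_iv_\beta\quad(\beta\in\Phi^+\setminus\{\alpha_i\}).$$
Since $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$, it follows that
$$\tau_i^2+m\tau_i-1=-a_iv_{\alpha_i}^*.\tag{2}$$
Define endomorphisms of $V$ by
$$\sigma_i=\tau_i+t\,a_i\varphi_i,\qquad F_i=\sigma_i^2+m\sigma_i-1 .$$

**Proposition 3.** *The assignments $g_i\mapsto\sigma_i$ and $e_i\mapsto (l/m)F_i$ define a homomorphism $\rho:B\to\mathrm{End}_Z(V)$ that vanishes on $I_2$.*

*Proof.* **Local formulas.** For $\gamma\in\Phi^+$, Lemma 2 shows that $\varphi_\gamma$ kills all $v_\beta$ with $\beta$ negative. So $\varphi_\gamma\tau_i=\varphi_\gamma T_i$ on $V$, and this form can be read from Lemma 1. Lemma 2 also gives $\varphi_i(a_j)=\delta_{ij}$, whence
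$$\sigma_ia_i=ta_i,\qquad \sigma_ja_i=\tau_ja_i\quad(j\ne i).\tag{3}$$
If $i\perp j$, then for some $c\in C$,
$$\tau_ja_i=a_iT_c,\qquad \varphi_i\tau_j=T_c\varphi_i.\tag{4}$$
If $i\sim j$ and $\gamma=\alpha_i+\alpha_j$, then
$$\tau_ja_i=v_\gamma-ma_i,\qquad \tau_iv_\gamma=a_j,\qquad \varphi_i\tau_j=\varphi_\gamma,\qquad \varphi_\gamma\tau_i=\varphi_j-m\varphi_\gamma.\tag{5}$$
In this case $\varphi_i(\tau_ja_i)=\varphi_\gamma(a_i)=0$ by Lemma 2, so
$$\sigma_i\sigma_ja_i=\tau_i\tau_ja_i=a_j.\tag{6}$$

**Braid relations for the $\tau_i$.** Let $i\neq j$. If $\beta\in\Phi^+$ is not in the span of $\alpha_i$ and $\alpha_j$, then its orbit under $\langle s_i,s_j\rangle$ consists of positive roots. On the corresponding summand of $V$, the maps $\tau_i,\tau_j$ agree with $T_i,T_j$, so the braid relation holds on $v_\beta$.

On the remaining basis vectors both sides vanish. If $i\perp j$, then $\tau_i\tau_j$ kills $a_i$ and $a_j$ by (4). If $i\sim j$, then $\tau_i\tau_j\tau_i$ kills $a_i$, $a_j$ and $v_\gamma$ by (5) and (6). The same holds with $i$ and $j$ exchanged.

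**(B1).** Let $i\perp j$. By (4), $\tau_j$ commutes with $a_i\varphi_i$, and likewise $\tau_i$ commutes with $a_j\varphi_j$. The product of $a_i\varphi_i$ and $a_j\varphi_j$ is zero in either order. Hence $\sigma_i\sigma_j=\sigma_j\sigma_i$.

**(B2).** Let $i\sim j$. Telescoping, and then using (3), (5) and (6), we get
$$
\begin{aligned}
\sigma_i\sigma_j\sigma_i-\tau_i\tau_j\tau_i
&=\sigma_i\sigma_j(\sigma_i-\tau_i)+\sigma_i(\sigma_j-\tau_j)\tau_i+(\sigma_i-\tau_i)\tau_j\tau_i\\
&=t\big[(\sigma_i\sigma_ja_i)\varphi_i+(\sigma_ia_j)(\varphi_j\tau_i)+a_i(\varphi_i\tau_j\tau_i)\big]\\
&=t\big[a_j\varphi_i+(v_\gamma-ma_j)\varphi_\gamma+a_i(\varphi_j-m\varphi_\gamma)\big]\\
&=t\big[a_j\varphi_i+a_i\varphi_j+(v_\gamma-ma_i-ma_j)\varphi_\gamma\big].
\end{aligned}
$$
The last line is symmetric in $i$ and $j$, and so is $\tau_i\tau_j\tau_i$. This proves (B2).

**The other relations.** Relation (D1) holds by definition. The maps $\sigma_i$ and $\tau_i$ preserve $a_iZ$ and agree modulo $a_iZ$. So (2) gives
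$$F_iV\subseteq a_iZ.$$
By (3), $\sigma_iF_i=tF_i$, which is (R1).

If $i\sim j$, then (3), (5) and (6) give
$$F_i\sigma_ja_i=(\sigma_i+m)a_j-\sigma_ja_i=v_\gamma-(v_\gamma-ma_i)=ma_i.$$
So $F_i\sigma_jF_i=mF_i$, which is (R2).

If $i\perp j$, then $F_ja_i=a_i(T_c^2+mT_c-1)=0$ by (3) and (4). So $F_jF_i=0$, and $\rho$ vanishes on $I_2$. ∎

## 4. Surjectivity

**Proposition 4.** $\rho(I_1)=\mathrm{End}_Z(V)$.

*Proof.* The space $\rho(I_1)$ is spanned by the products of $\sigma$'s and $F$'s that contain at least one $F$. In the $K$-basis $\{v_\beta T_u:\beta\in\Phi^+,\,u\in W_C\}$ of $V$, these products are matrices over $\mathbb Q[m,t]$. Setting $t=0$ cannot increase the dimension of their span, since a minor that is nonzero at $t=0$ is nonzero.

At $t=0$, the map $\sigma_i$ becomes $\tau_i$, and $F_i$ becomes $-v_{\alpha_i}v_{\alpha_i}^*$ by (2). Let $J$ be the ideal generated by the $v_{\alpha_i}v_{\alpha_i}^*$ in the unital $K$-algebra generated by the $\tau_j$. It suffices to prove that $J=\mathrm{End}_Z(V)$.

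Suppose $\beta\in\Phi^+$ and $(\alpha_j,\beta)=-1$, and put $\beta'=\beta+\alpha_j$. By Lemma 1, $\tau_j+m$ sends $v_\beta$ to $v_{\beta'}$ and $v_{\beta'}$ to $v_\beta+mv_{\beta'}$. It also preserves the $Z$-span of the other basis vectors. Thus
$$(\tau_j+m)v_\beta=v_{\beta'},\qquad v_\beta^*(\tau_j+m)=v_{\beta'}^*.$$
So if $J$ contains $v_\beta v_\beta^*$, it also contains $v_{\beta'}v_\beta^*$, $v_\beta v_{\beta'}^*$ and $v_{\beta'}v_{\beta'}^*$.

Applying this along the chains in (F1) and multiplying matrix units, we see that $J$ contains $v_\beta v_{\alpha_0}^*$ and $v_{\alpha_0}v_\beta^*$ for every $\beta\in\Phi^+$. Since $\tau_cv_{\alpha_0}=v_{\alpha_0}T_c$ for $c\in C$, it also contains $v_{\alpha_0}zv_{\alpha_0}^*$ for all $z\in Z$. Hence $J$ contains every $v_\beta zv_\gamma^*$, and these span $\mathrm{End}_Z(V)$. ∎

## 5. The upper bound

In this section we work in $\bar B=B/I_2$. By (D1), $e_i$ is a polynomial in $g_i$ over $K$, and the polynomial does not depend on $i$. From (D1) and (R1) we get
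$$e_ig_i=g_ie_i=l^{-1}e_i,\quad e_i^2=xe_i,\quad g_i^2=1-mg_i+ml^{-1}e_i,\quad g_i^{-1}=g_i+m-me_i.\tag{7}$$

Define $g_w$ as in (F4). If $w\alpha_i=\alpha_j$, then $ws_i=s_jw$ has length $\ell(w)+1$, so $g_wg_i=g_jg_w$. Therefore
$$g_we_i=e_jg_w\qquad\text{whenever } w\alpha_i=\alpha_j.\tag{8}$$

Let $i\sim j$. Then (8) gives $g_ig_je_i=e_jg_ig_j$. By (R1) and (R2), $g_ig_je_ie_j=l^{-1}e_jg_ie_j=e_j$. Hence
$$e_ie_j=g_j^{-1}g_i^{-1}e_j=e_ig_j^{-1}g_i^{-1}.\tag{9}$$
Multiplying on the right by $e_i$ gives
$$e_ie_je_i=l\,e_i(g_j+m-me_j)e_i=l(l+mx)e_i-lm\,e_ie_je_i.$$
Since $l(l+mx)=1+lm\ne0$, we conclude that
$$e_ie_je_i=e_i.\tag{10}$$

Let $R=\mathbb Q(x)[l^{\pm1}]$. This is a principal ideal domain with fraction field $K$, and $m\in(l-1)R$. Let $\Lambda$ be the unital $R$-subalgebra of $\bar B$ generated by all $g_i$ and $e_i$.

**Lemma 5.** *$\Lambda$ is a finitely generated $R$-module.*

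*Proof.* By (7),
$$A_i:=R+Rg_i+Re_i=R+Rg_i^{-1}+Re_i$$
is a subalgebra. We claim that the $A_i$ satisfy the braid relations in the multiplicative monoid of $R$-submodules of $\Lambda$. This is clear for $i\perp j$.

Let $i\sim j$. The module $A_jA_iA_j$ contains $A_iA_j+A_jA_i$. Modulo the latter, $A_iA_jA_i$ is spanned by the left-hand sides of the following identities, which come from (B2), (R2) and (8)–(10):
$$g_ig_jA_i=A_jg_ig_j,\qquad A_ig_jg_i=g_jg_iA_j,\qquad e_ig_je_i=le_i,$$
$$g_ie_jg_i^{-1}=g_j^{-1}e_ig_j,\qquad g_ie_je_i=g_j^{-1}e_i,\qquad e_ie_jg_i=e_ig_j^{-1},\qquad e_ie_je_i=e_i .$$
All right-hand sides lie in $A_jA_iA_j$. So $A_iA_jA_i\subseteq A_jA_iA_j$, and equality follows by symmetry.

By (F4), the product $A_{w_0}$ is well defined for the longest element $w_0$ of $W$. It is finitely generated and contains $1$. For each $i$, some reduced expression of $w_0$ begins with $s_i$, so $A_iA_{w_0}=A_{w_0}$. Hence $\Lambda=A_{w_0}$. ∎

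**Proposition 6.** $\dim_K\bar B\le|W|+N^2|W_C|$.

*Proof.* The $R$-module $\Lambda$ is finitely generated. It is torsion-free because it lies in a $K$-vector space. So it is free. Since it spans $\bar B$ over $K$,
$$\dim_K\bar B=\dim_{\mathbb Q(x)}\Lambda_0,\qquad\text{where }\Lambda_0=\Lambda/(l-1)\Lambda .$$

In $\Lambda_0$ we have $l=1$, $m=0$ and $g_i^2=1$. So $w\mapsto g_w$ is a homomorphism from $W$ to the units of $\Lambda_0$. For a root $\beta=w\alpha_i$, put
$$e_\beta=g_we_ig_w^{-1}\in\Lambda_0.$$
By (8), this depends only on $\beta$. If $s_\beta$ is the reflection in $\beta$, then the definition and (7) give
$$g_we_\beta=e_{w\beta}g_w,\qquad e_{-\beta}=e_\beta=g_{s_\beta}e_\beta,\qquad e_\beta^2=xe_\beta .$$

Now let $\gamma\ne\pm\beta$. After changing the sign of $\gamma$ if necessary, (F2) shows that $e_\beta e_\gamma$ is a $W$-conjugate of some $e_ie_j$ with $i\ne j$. If $i\perp j$, this product is $0$. If $i\sim j$, it equals $g_jg_ie_j$ by (9).

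So the span of the elements $g_w$ and $g_we_\beta$, for $w\in W$ and $\beta\in\Phi^+$, is closed under multiplication. It contains the generators, and therefore equals $\Lambda_0$. Since $g_we_\beta=g_{ws_\beta}e_\beta$, we obtain
$$\dim_{\mathbb Q(x)}\Lambda_0\le|W|+N\,\frac{|W|}{2}=|W|+N^2|W_C|,$$
where the last equality comes from (F1). ∎

## 6. Proof of the theorem

By Proposition 3, the quotient map $B\to H$ and the representation $\rho$ together induce a homomorphism
$$\Psi:B/I_2\longrightarrow H\times\mathrm{End}_Z(V).$$
Its first component is onto. By Proposition 4, $\Psi(I_1/I_2)=0\times\mathrm{End}_Z(V)$. So $\Psi$ is onto.

The target has dimension $|W|+N^2|W_C|$, so $\Psi$ is an isomorphism by Proposition 6. It identifies $I_1/I_2$ with $\mathrm{End}_Z(V)\cong\mathrm{Mat}_N(Z)$, which gives statement 3. Statement 1 follows because $H$ and $Z$ are semisimple.

The irreducible representations of $B$ occurring in $I_1/I_2$ are the simple modules of the factor $\mathrm{End}_Z(V)$. By the Morita equivalence between $Z$ and $\mathrm{Mat}_N(Z)$, these are, without repetition, the modules
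$$\Gamma_\theta=V\otimes_Z U_\theta,$$
where $U_\theta$ runs over the simple left $Z$-modules. Since $V$ is free of rank $N$ over $Z$, we have $\dim\Gamma_\theta=N\dim\theta$. This proves statement 2. ∎

**Remark.** These are the same representations as in [CGW1]. In the notation of that paper, $x_\beta=v_\beta$ and $h_{\beta,i}=v_\beta^{-1}T_iv_\beta$. Evaluating the identities
$$\varphi_i\tau_j=T_c\varphi_i\quad(i\perp j),\qquad \varphi_i\tau_j=\varphi_j\tau_i\quad(i\sim j)$$
on basis vectors, and using $\varphi_i(a_j)=\delta_{ij}$, gives the equations of [CGW1, Table 1] for the elements $\varphi_i(v_\beta)$. Those equations determine the $T_{i,\beta}$ recursively. Hence $T_{i,\beta}=\varphi_i(v_\beta)$, which is formula (1).
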